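\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\Frac}{\mathbb{K}}
\newcommand{\Neph}{\mathcal{N}}
\newcommand{\norm}[1]{\left\vert #1 \right\vert}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Sharp Pringsheim theorems]{Sharp Pringsheim Theorems on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constants in the Pringsheim-type theorem of Lukyanenko and Vandehey. A Heisenberg continued fraction with integer digits converges if its digits have norm at least $\sqrt3$, and it is the nearest-integer expansion of its value if they have norm at least $\sqrt[4]{32}$. Each statement fails at the next smaller norm. More precisely, a symmetric set of integer digits guarantees convergence if and only if it avoids $43$ explicit points. For digits with real coordinates we determine the largest rotation-invariant convergence set, which is described by a nephroid. We show that it is maximal among all convergence sets and find its exact uniform rate of convergence. We also show that the denominators of a nearest-integer expansion need not increase.
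\end{abstract}

\maketitle

\section{Introduction}

By the \'Sleszy\'nski--Pringsheim theorem, a continued fraction
\[
\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
\]
converges whenever $\norm{a_i}\ge2$ for all $i$. The constant $2$ is optimal both for real digits and for integer digits. In this paper we find the optimal form of this theorem on the Heisenberg group. There the two problems have different answers, and the set of digits that must be excluded is not a ball.

The Heisenberg group $\Heis$ is $\C\times\R$ with the group law, gauge norm, and left-invariant metric
\begin{gather*}
(w,s)*(z,t)=(w+z,\ s+t+2\Im(\overline wz)),\\
\Norm{(z,t)}=\sqrt[4]{\norm z^4+t^2},\qquad d(h,k)=\Norm{h^{-1}*k}.
\end{gather*}
Its integer points form the lattice $\Heis(\Z)=\Z[\ii]\times\Z$. The role of $x\mapsto-1/x$ is played by the Kor\'anyi inversion
\[
\iota(z,t)=\left(\frac{-z}{\norm z^2+\ii t},\ \frac{-t}{\norm z^4+t^2}\right).
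\]
We identify each $\gamma\in\Heis$ with left translation by $\gamma$. On the one-point compactification $\Heis\cup\{\infty\}$, translations fix $\infty$, while $\iota$ exchanges $0$ and $\infty$.

\begin{defi}
The \emph{convergents} of a sequence of digits $\gamma_1,\gamma_2,\ldots\in\Heis$ are the points
\[
\Frac\{\gamma_i\}_{i=1}^n=M_n0,\qquad\text{where } M_n=\iota\gamma_1\iota\gamma_2\cdots\iota\gamma_n.
\]
The continued fraction \emph{converges} if they have a limit $\Frac\{\gamma_i\}$ in $\Heis$. A set $E\subset\Heis$ is a \emph{convergence set} if every infinite continued fraction with digits in $E$ converges.
\end{defi}

These continued fractions were introduced by Lukyanenko and Vandehey \cite{LV}, together with an expansion algorithm. Let $K$ be either the cube $K_C=[-1/2,1/2)^3$ or the Dirichlet domain $K_D$ of $\Heis(\Z)$ centered at $0$, and define $[h]\in\Heis(\Z)$ by $h\in[h]*K$. The expansion $CF(h)=\{\gamma_i\}_{i\ge0}$ is given by
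\[
\gamma_0=[h],\quad h_0=\gamma_0^{-1}h,\qquad \gamma_{i}=[\iota h_{i-1}],\quad h_{i}=\gamma_{i}^{-1}\iota h_{i-1},
\]
and it stops if some $h_i$ is $0$. The first part of the main theorem of \cite{LV} (Theorems 1.3 and 3.7 there) makes two assertions about integer digits with $\Norm{\gamma_i}\ge3$: the continued fraction converges, and $CF$ recovers the digits from the limit. We determine the best constant for each assertion.

Call a subset of $\Heis(\Z)$ \emph{symmetric} if it is invariant under $(z,t)\mapsto(\ii z,t)$ and $(z,t)\mapsto(\overline z,-t)$. Every set defined by a condition on the norm is symmetric. So is the following set of $43$ digits:
\[
\Neph(\Z)=\{(0,0),(0,\pm1)\}\cup\{(w,s)\in\Heis(\Z):\norm w^2\in\{1,2\},\ \norm s\le2\}.
\]

\begin{thm}\label{thm:intro:integer}
The following hold for digits in $\Heis(\Z)$.
\begin{enumerate}
\item A symmetric set is a convergence set if and only if it is disjoint from $\Neph(\Z)$. In particular, $\Frac\{\gamma_i\}$ exists whenever $\Norm{\gamma_i}\ge\sqrt3$ for all $i$. This fails for the next smaller norm, $\sqrt[4]8$ (Theorem \ref{thm:integer}).
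\item An infinite continued fraction with no digit in $\Neph(\Z)$ has a limit with rational coordinates if and only if its digits are eventually constant and equal to one of $(\pm2,0)$, $(\pm2\ii,0)$, $(0,\pm2)$ (Theorem \ref{thm:rational}).
\item If $\Norm{\gamma_i}\ge\sqrt[4]{32}$ for all $i\ge1$, then $CF(\gamma_0*\Frac\{\gamma_i\})=\{\gamma_i\}_{i\geq0}$ for both $K_C$ and $K_D$. For the next smaller norm, $\sqrt[4]{29}$, two different sequences can have the same value, so no algorithm recovers the digits (Theorem \ref{thm:unique}).
\end{enumerate}
\end{thm}

The $43$ exceptional digits are the integer points of the region
\[
\Neph=\left\{(w,s)\in\Heis:\ \left(\norm w^4+s^2-4\right)^3<108\norm w^4\right\}.
\]
The inequality says that $\norm w^2+\ii s$ lies inside the nephroid $\theta\mapsto3e^{\ii\theta}+e^{3\ii\theta}$. This region also governs the problem for arbitrary digits. Below, $q_n$ is the denominator of the $n^{th}$ convergent (see \S\ref{sec:siegel}), and a \emph{rotation} is a map $R_\zeta(z,t)=(\zeta z,t)$ with $\norm\zeta=1$.

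\begin{thm}\label{thm:intro:real}
The following hold for digits in $\Heis$.
\begin{enumerate}
\item If no $\gamma_i$ lies in $\Neph$, then $h=\Frac\{\gamma_i\}$ exists, and for all $n\geq1$
\[
\norm{q_n}\ge\norm{q_{n-1}}+1,\qquad d\left(\Frac\{\gamma_i\}_{i=1}^n,h\right)\le\frac1{\norm{q_n}^{1/2}}\le\frac1{\sqrt{n+1}}.
\]
Equality holds throughout when every digit is $(0,2)$ (Theorem \ref{thm:pringsheim}).
\item A rotation-invariant set is a convergence set if and only if it is disjoint from $\Neph$ (Theorem \ref{thm:rotation}).
\item No set that properly contains $\Heis\setminus\Neph$ is a convergence set (Theorem \ref{thm:maximal}).
\end{enumerate}
\end{thm}

In each of our divergent examples the convergents accumulate at both $0$ and $\infty$, so the classifications do not change if $\infty$ is admitted as a limit. Theorem \ref{thm:intro:real} holds, with the same nephroid, on the boundaries of all the complex, quaternionic, and octonionic hyperbolic spaces (Theorem \ref{thm:iwasawa}).

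Whether $\norm{q_n}$ always increases along the expansions $CF(h)$ was left open in \cite[Remark 3.12]{LV} and again by Burch and Hambrook \cite[\S3]{BH}. We show in Theorem \ref{thm:denominator} that it does not.

After reviewing earlier work (\S\ref{sec:earlier}), we study translates of the unit ball in \S\ref{sec:heis}. We treat arbitrary digits in \S\ref{sec:real} and integer digits in \S\ref{sec:integer}, and close with other spaces and an open question in \S\ref{sec:further}.

\subsection{Earlier Work}\label{sec:earlier}

The classical theory of convergence sets is presented in \cite{LW}. We borrow its basic method, which is to find a region that each digit maps into itself. Beardon \cite{Beardon} gave a geometric treatment of Pringsheim's theorem along these lines. For digits in $\Z$, criteria for convergence and irrationality go back to Tietze \cite{Tietze}, and Theorem \ref{thm:intro:integer}(2) is modeled on the classical irrationality criterion. Short and Stanier \cite{SS} characterized the convergent integer continued fractions. Short, Stanier, van Son, and Zabolotskii \cite{SSSZ} study minimal symmetric sets of forbidden words that force convergence over $\Z$ and $\Z[\ii]$. In their language, Theorem \ref{thm:intro:integer}(1) says that $\Neph(\Z)$ is the unique minimal exclusion set of length one over $\Heis(\Z)$. Over $\Z$ the corresponding set is $\{-1,0,1\}$.

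On the Heisenberg group, the argument of \cite{LV} gives the constant $2+2^{-1/4}\approx2.84$, and this is the form used in \cite[Proposition 3.3]{BH}. Chousionis, Tyson, and Urba\'nski \cite[\S6.3]{CTU} build conformal iterated function systems from digits of norm at least $5/2$, for which $\iota\gamma$ maps the ball of radius $1/2$ into itself. The growth of $\norm{q_n}$ for digits of norm at least $2$ is noted in \cite[Remark 3.12]{LV}. No convergence proof that uses only the norms of the digits can go below $2$, since $\Neph$ contains the points $(x,0)$ with $0\le x<2$. The later convergence theorems of \cite{LVergodic,LVimproper} concern a different problem: they start from a point and assume that all its forward iterates lie in the unit ball.

Disjointness of gauge spheres is a standard tool for proving that complex hyperbolic groups are discrete, see for example \cite{PW}. Kalane and Parker \cite{KP} and Kalane and Platis \cite{KPl} use the fact that these spheres satisfy better bounds than the triangle inequality provides. Lemma \ref{lemma:nephroid} below is in the same spirit.

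\section{The Heisenberg Group}\label{sec:heis}

\subsection{Geometric Model}

For $h=(z,t)$ put $v(h)=\norm z^2+\ii t$. Then $\Norm h^2=\norm{v(h)}$ and $v(\iota h)=1/v(h)$. For $\gamma=(w,s)$, the group law gives
\begin{equation}\label{eq:v}
v(\gamma h)=v(\gamma)+2\overline wz+v(h).
\end{equation}
We will always write a digit as $\gamma=(w,s)$ and put $b=\norm w^2$. We use the standard identities (see \cite[\S2.1]{LV})
\begin{equation}\label{eq:inversion}
\Norm{\iota h}=\frac1{\Norm h},\qquad d(\iota h,\iota k)=\frac{d(h,k)}{\Norm h\Norm k}\qquad(h,k\ne0).
\end{equation}
The rotations and the reflection $(z,t)\mapsto(\overline z,-t)$ are isometric automorphisms of $\Heis$ that commute with $\iota$. The reflection conjugates $v$, and it will allow us to assume that $s\ge0$.

Let $B$ be the open unit ball centered at $0$ and $\overline B$ the closed one.

\begin{lemma}\label{lemma:radial}
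If $\Norm x\ge1$, then $d(x,\overline B)^2\le\Norm x^2-1$.
\end{lemma}

\begin{proof}
Write $x=(rz,r^2t)$, where $r=\Norm x$ and $k=(z,t)$ has norm $1$. Put $v=v(k)$. Since $2\norm z^2=v+\overline v$, formula \eqref{eq:v} gives
\[
v(k^{-1}x)=\overline v-r(v+\overline v)+r^2v=(r-1)(rv-\overline v).
\]
This has modulus at most $(r-1)(r+1)$.
\end{proof}

The next lemma is our substitute for the triangle inequality.

\begin{lemma}\label{lemma:linear}
For all $\gamma,h\in\Heis$, $\theta\in\R$, and $\lambda>0$,
\[
\Norm{\gamma h}^2\ \ge\ \Re\left(e^{-\ii\theta}v(\gamma h)\right)\ \ge\ b\left(\cos\theta-\frac1\lambda\right)+s\sin\theta-\norm{e^{\ii\theta}-\lambda}\Norm h^2.
\]
\end{lemma}

\begin{proof}
For $h=(z,t)$ we have $2\norm{\overline wz}\le b/\lambda+\lambda\norm z^2=b/\lambda+\lambda\Re v(h)$. By \eqref{eq:v}, the middle term is therefore at least
\[
b\cos\theta+s\sin\theta-b/\lambda+\Re\left((e^{-\ii\theta}-\lambda)v(h)\right).\qedhere
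\]
\end{proof}

We record the case $\theta=\pm\pi/4$, $\lambda=\sqrt2$:
\begin{equation}\label{eq:height}
\Norm{\gamma h}^2+\Norm h^2\ge\norm s/\sqrt2.
\end{equation}

\subsection{Translates of the Unit Ball}

\begin{lemma}\label{lemma:nephroid}
For $\gamma\in\Heis$, the following are equivalent:
\begin{enumerate}
\item $\gamma\in\Neph$;
\item there is a point $h=(z,t)\in B$ with $\gamma h=(z',-t)$ and $\norm{z'}=\norm z$;
\item $\gamma B\cap B\neq\emptyset$.
\end{enumerate}
These conditions imply that $\Norm\gamma<2$ and that
\begin{equation}\label{eq:support}
\Re\left(e^{-2\ii\theta}v(\gamma)\right)=b\cos2\theta+s\sin2\theta<4\cos\theta\qquad\text{whenever }\norm\theta<\pi/2.
\end{equation}
\end{lemma}

\begin{proof}
Clearly (2) implies (3), and (3) implies $\Norm\gamma<2$. Also, (3) implies \eqref{eq:support}: apply Lemma \ref{lemma:linear} with $h,\gamma h\in B$ and $\lambda=2\cos\theta$, for which $\norm{e^{\ii\theta}-\lambda}=1$.

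If $b=0$, then each of the three conditions says that $\norm s<2$. If $b\ge4$, then (2) and (3) fail. So does (1), because $(b^2-4)^3\ge(3b^2/4)^3\ge108b^2$. We may therefore assume that $s\ge0$ and that $b=4\cos^3\theta$ with $0<\theta<\pi/2$. Put
\[
s_0=2\sin\theta+4\cos^2\theta\sin\theta,\qquad\text{so that}\qquad b+\ii s_0=3e^{\ii\theta}+e^{3\ii\theta}.
\]
Then $(b^2+s_0^2-4)^3=(12\cos^2\theta)^3=108b^2$, so (1) is equivalent to $s<s_0$. Moreover $b\cos2\theta+s_0\sin2\theta=4\cos\theta$, so \eqref{eq:support} forces $s<s_0$. Thus (3) implies (1).

Finally, suppose that $s<s_0$. There is an angle $\phi\in[0,\theta]$ with
\begin{equation}\label{eq:phi}
(s-2\sin\phi)^2<b(4\cos\phi-b).
\end{equation}
Indeed, if $s\ge2\sin\theta$ take $\phi=\theta$, for which the right side is $(s_0-2\sin\theta)^2$. Otherwise choose $\phi$ with $2\sin\phi=s$. Now define $h=(z,t)$ by
\[
2\overline wz=-b-\ii(s-2\sin\phi),\qquad t=-\sin\phi.
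\]
Inequality \eqref{eq:phi} says that $\norm z^2<\cos\phi$, so $h\in B$. By \eqref{eq:v}, $v(\gamma h)=\norm z^2-\ii t$, which is (2).
\end{proof}

\subsection{Siegel Model}\label{sec:siegel}

Identify $h=(z,t)$ with the point $(1:z:v(h))$ of the complex projective plane, and $\infty$ with $(0:0:1)$. These are exactly the null lines of the Hermitian form
\[
\langle X,Y\rangle=2\overline{X_2}Y_2-\overline{X_1}Y_3-\overline{X_3}Y_1,
\]
which has signature $(2,1)$. The inversion acts by $(X_1,X_2,X_3)\mapsto(X_3,-X_2,X_1)$. By \eqref{eq:v}, the maps $\iota\gamma$ and $R_\zeta$ are induced by
\[
A_\gamma=\begin{pmatrix}v(\gamma)&2\overline w&1\\-w&-1&0\\1&0&0\end{pmatrix},\qquad
D_\zeta=\begin{pmatrix}1&0&0\\0&\zeta&0\\0&0&1\end{pmatrix}.
\]
Both matrices preserve the form, and $\det A_\gamma=1$.

Given digits $\gamma_i$, let $Q_n=A_{\gamma_1}\cdots A_{\gamma_n}$, with $Q_0$ the identity. The \emph{denominator} $q_n$ is the upper left entry of $Q_n$. Our matrices differ from those of \cite{LV} by a sign and a diagonal conjugation, so $\norm{q_n}$ has the same meaning as there.

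\begin{lemma}\label{lemma:q}
Let $n\ge1$. If $x_n=M_n^{-1}\infty$ is not $\infty$, then $q_{n-1}\neq0$ and $\Norm{x_n}^2=\norm{q_n/q_{n-1}}$.
\end{lemma}

\begin{proof}
Let $E_1,E_2,E_3$ be the standard basis. The point $x_n$ is represented by $X=Q_n^{-1}E_3$, and $Q_nE_3=Q_{n-1}E_1$. The identities $\langle X,E_j\rangle=\langle E_3,Q_nE_j\rangle$ for $j=1,3$ give $\overline{X_3}=q_n$ and $\overline{X_1}=q_{n-1}$.
\end{proof}

\section{Heisenberg Continued Fractions}\label{sec:real}

In this section the digits are arbitrary points of $\Heis$.

\subsection{Pringsheim-Type Theorem}

By Lemma \ref{lemma:nephroid}, a digit outside $\Neph$ gives a map $\iota\gamma$ of $\overline B$ into itself. This map need not be a strict contraction. To prove convergence we keep track of the distance from $\overline B$ to the pole $M_n^{-1}\infty$.

\begin{thm}[Pringsheim-Type Theorem]\label{thm:pringsheim}
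Suppose that $\gamma_i\notin\Neph$ for all $i$. Then for all $n\ge1$ and $y\in\overline B$,
\begin{equation}\label{eq:rate}
\norm{q_n}\ge\norm{q_{n-1}}+1,\qquad d(M_n0,M_ny)\le\norm{q_n}^{-1/2}\le(n+1)^{-1/2}.
\end{equation}
The limit $h=\Frac\{\gamma_i\}$ exists and lies in $M_n\overline B$ for every $n\ge0$. If every digit is $(0,2)$, then $\norm{q_n}=n+1$ and $d(M_n0,h)=(n+1)^{-1/2}$.
\end{thm}

\begin{proof}
The open set $B$ is disjoint from $\gamma_nB$, and hence from $\gamma_n\overline B$. Therefore
\begin{equation}\label{eq:nested}
\Norm{\gamma_ny}\ge1\quad\text{and}\quad\iota\gamma_ny\in\overline B\qquad\text{for all }y\in\overline B.
\end{equation}
Put $x_n=M_n^{-1}\infty$, so that $x_1=\gamma_1^{-1}$ and $x_n=\gamma_n^{-1}\iota x_{n-1}$. Put also
\[
\rho_n=d(x_n,\overline B),\qquad \ell_n=\prod_{j=1}^n\Norm{x_j}^2,\qquad \ell_0=1.
\]
We claim that for all $n\ge1$ we have $x_n\ne\infty$ and
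\begin{equation}\label{eq:invariant}
\ell_{n-1}\rho_n^2\ge1.
\end{equation}
For $n=1$ this holds because $d(x_1,y)=\Norm{\gamma_1y}\ge1$ on $\overline B$. Suppose that it holds for $n-1$. Then $\Norm{x_{n-1}}>1$, so $x_n\neq\infty$. For $y\in\overline B$, identity \eqref{eq:inversion} gives
\begin{equation}\label{eq:step}
d(x_n,y)=d(\iota x_{n-1},\gamma_ny)=\frac{\Norm{\gamma_ny}}{\Norm{x_{n-1}}}\,d(x_{n-1},\iota\gamma_ny).
\end{equation}
By \eqref{eq:nested} it follows that $\rho_n\ge\rho_{n-1}/\Norm{x_{n-1}}$, which proves the claim.

Combining \eqref{eq:invariant} with Lemma \ref{lemma:radial}, we obtain
\[
\ell_n-\ell_{n-1}=\ell_{n-1}\left(\Norm{x_n}^2-1\right)\ge\ell_{n-1}\rho_n^2\ge1.
\]
Next, for $y,y'\in\overline B$ we have
\[
d(M_ny,M_ny')=\frac{d(y,y')}{\ell_{n-1}\,d(x_n,y)\,d(x_n,y')}.
\]
For $n=1$ this is \eqref{eq:inversion}. For the inductive step, apply the formula for $n-1$ to $\iota\gamma_ny$ and $\iota\gamma_ny'$, and use \eqref{eq:inversion} and \eqref{eq:step}. Taking $y'=0$ and using \eqref{eq:invariant} again, we find
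\[
d(M_ny,M_n0)\le\frac1{\ell_{n-1}\rho_n\Norm{x_n}}\le\ell_n^{-1/2}.
\]
By Lemma \ref{lemma:q}, $\ell_n=\norm{q_n}$, so \eqref{eq:rate} is proved.

The compact sets $M_n\overline B$ are nested by \eqref{eq:nested}, and their diameters tend to $0$. Hence $M_n0$ converges to their common point.

If every digit is $(0,2)$, then $M_n0=(0,-n/(n+1))$ and $h=(0,-1)$. Thus $d(M_n0,h)=(n+1)^{-1/2}$, and \eqref{eq:rate} forces $\norm{q_n}=n+1$.
\end{proof}

\subsection{Divergence}

Say that a homeomorphism $g$ of $\Heis\cup\{\infty\}$ is \emph{recurrent} if $g^m0\to0$ and $g^m\infty\to\infty$ along some sequence $m\to\infty$. This is the case if $g$ fixes $0$ and $\infty$. It is also the case if $g$ is induced by a diagonalizable matrix whose eigenvalues have modulus $1$, since a subsequence of the powers of such a matrix tends to the identity.

\begin{lemma}\label{lemma:recurrent}
Suppose that $g=\iota\gamma_1\cdots\iota\gamma_kR_\zeta$ is recurrent, where $k\ge1$. Extend the digits by $\gamma_{j+k}=R_\zeta(\gamma_j)$. Then the convergents accumulate at both $0$ and $\infty$.
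\end{lemma}

\begin{proof}
Moving the rotations to the right gives $g^m=M_{mk}R_\zeta^m$. Hence $M_{mk}0=g^m0$ and $M_{mk-1}0=M_{mk}\infty=g^m\infty$.
\end{proof}

\begin{thm}\label{thm:rotation}
For each $\gamma\in\Neph$ there is a rotation $R_\zeta$ such that the continued fraction with digits $\gamma_i=R_\zeta^{i-1}(\gamma)$ diverges. Consequently, a rotation-invariant set is a convergence set if and only if it is disjoint from $\Neph$.
\end{thm}

\begin{proof}
Take $h=(z,t)$ and $z'$ as in Lemma \ref{lemma:nephroid}(2). By \eqref{eq:v} we have $v(\gamma)+2\overline wz=-2\ii t$. Let $\nu=\sqrt{1-t^2}+\ii t$, and choose $\zeta$ of modulus $1$ with $-\zeta\nu z'=z$. The vector $Y=(1,-\nu z',\nu)$ then satisfies
\[
A_\gamma D_\zeta Y=A_\gamma(1,z,\nu)=(\overline\nu,-z',1)=\overline\nu\,Y.
\]
Since $h\in B$, we have $\langle Y,Y\rangle=2\norm z^2-2\sqrt{1-t^2}<0$. The form is therefore positive definite on $Y^\perp$, and $A_\gamma D_\zeta$ acts on $Y^\perp$ as a unitary map. So $A_\gamma D_\zeta$ is diagonalizable with eigenvalues of modulus $1$, and Lemma \ref{lemma:recurrent} applies to $\iota\gamma R_\zeta$. The second assertion follows from the first and Theorem \ref{thm:pringsheim}.
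\end{proof}

\subsection{Maximality}

We now show that no digit can be added to $\Heis\setminus\Neph$, even if rotation invariance is given up.

\begin{thm}\label{thm:maximal}
For each $\gamma\in\Neph$ there is a divergent periodic continued fraction with digits in $(\Heis\setminus\Neph)\cup\{\gamma\}$.
\end{thm}

\begin{proof}
Let $\mathcal W$ be the set of maps $\iota\eta_1\cdots\iota\eta_m$ with $m\ge0$ and all $\eta_j\notin\Neph$, and let $F=\{W0:W\in\mathcal W\}$. Points of norm at least $2$ lie outside $\Neph$, so $F$ contains the open ball $U$ of radius $1/2$ about $0$. Hence $F=\bigcup_{W\in\mathcal W}WU$ is open.

We claim that $F$ is dense in $\overline B$. Let $0\neq y\in\overline B$. Write $\iota y=(z,t)$ and $v(\iota y)=r^2e^{\ii\theta}$, with $r\ge1$ and $\norm\theta\le\pi/2$. Put
\[
k=(e^{2\ii\theta}z/r,\ t/r^2),\qquad\eta=(\iota y)*k.
\]
Then $\Norm k=1$, and \eqref{eq:v} gives $v(\eta)=(r^2+1)e^{\ii\theta}+2r\cos\theta\,e^{2\ii\theta}$. Therefore
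\[
\Re\left(e^{-2\ii\theta}v(\eta)\right)=(r+1)^2\cos\theta\ge4\cos\theta.
\]
If $\norm\theta<\pi/2$, then $\eta\notin\Neph$ by \eqref{eq:support}. Otherwise $\eta=(0,\pm(r^2+1))$, which is also outside $\Neph$. Thus $y=\iota\eta y'$ with $\eta\notin\Neph$ and $y'=k^{-1}\in\overline B\setminus\{0\}$. Repeating this step produces digits outside $\Neph$ with $y\in M_n\overline B$ for all $n$. By \eqref{eq:rate} we have $M_n0\to y$, which proves the claim.

By Lemma \ref{lemma:nephroid}, the open set $\gamma B\cap B$ is not empty. Both $F$ and $\gamma F$ meet it in dense open subsets, so $\gamma W0=W'0$ for some $W,W'\in\mathcal W$. It follows that the homeomorphism
\[
\sigma=\iota\,(W')^{-1}\gamma\,W\iota
\]
fixes $\infty$. Choose $\eta'\in\Heis$ so large that both $\eta'$ and $\eta=\sigma^{-1}(0)*\sigma(\eta')^{-1}$ have norm at least $2$. Then $g=\sigma\eta\sigma\eta'$ fixes both $0$ and $\infty$. Since $\Heis\setminus\Neph$ is closed under taking inverses, $g$ has the form $\iota\gamma_1\cdots\iota\gamma_m$ with digits in $(\Heis\setminus\Neph)\cup\{\gamma\}$. Now apply Lemma \ref{lemma:recurrent} with $\zeta=1$.
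\end{proof}

\section{Integer Digits}\label{sec:integer}

For $\gamma=(w,s)\in\Heis(\Z)$, the number $b=\norm w^2$ is one of $0,1,2,4,5$ or is at least $8$. We call $(b,\norm s)$ the \emph{type} of $\gamma$.

\subsection{Convergence Sets}

\begin{thm}\label{thm:integer}
A symmetric subset of $\Heis(\Z)$ is a convergence set if and only if it is disjoint from $\Neph(\Z)$. In particular, $\{\gamma\in\Heis(\Z):\Norm\gamma\ge c\}$ is a convergence set if and only if $c>\sqrt[4]8$.
\end{thm}

\begin{proof}
Points of $\Neph$ have $b<4$. For $b=0,1,2$, the inequality defining $\Neph$ reads $s^2<4$, $(s^2-3)^3<108$, and $s^6<432$, respectively. Hence $\Neph\cap\Heis(\Z)=\Neph(\Z)$, and Theorem \ref{thm:pringsheim} gives one implication. The largest norm in $\Neph(\Z)$ is $\sqrt[4]8$.

The set $\Neph(\Z)$ consists of eight types, and a symmetric set that contains a digit of one of these types contains all digits of that type. By Lemma \ref{lemma:recurrent}, it suffices to find for each type a recurrent map $g=\iota\gamma_1\cdots\iota\gamma_kR_\zeta$ with digits of that type and $\zeta\in\{1,\ii\}$.

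For type $(0,0)$, take $g=\iota$. For six further types, the table gives a matrix of determinant $1$ that induces such a map.
\[
\begin{array}{c|c|c}
\text{type}&\text{matrix}&\text{trace}\\ \hline
(0,1)&A_{(0,1)}&-1+\ii\\
(1,0)&A_{(1,0)}&0\\
(1,1)&A_{(1,1)}&\ii\\
(1,2)&\ii\,A_{(1,2)}D_{\ii}&-1+\ii\\
(2,0)&A_{(1+\ii,0)}&1\\
(2,1)&A_{(1+\ii,1)}A_{(1+\ii,-1)}&0
\end{array}
\]
If a matrix preserves the form and has determinant $1$ and trace $\tau$, then its inverse has trace $\overline\tau$, so its characteristic polynomial is $x^3-\tau x^2+\overline\tau x-1$. For $\tau=0,1,\ii,-1+\ii$, this polynomial is
\[
x^3-1,\qquad(x-1)(x^2+1),\qquad(x-\ii)(x^2-\ii),\qquad(x+1)(x^2-\ii x-1).
\]
Each has three distinct roots of modulus $1$, so all six maps are recurrent.

It remains to treat type $(2,2)$, which determines the constant. Let $e_1,\ldots,e_8$ be the points $(w,0)$ with
\[
w=1,\ \ii,\ -1,\ -\ii,\ 1,\ -\ii,\ -1,\ \ii,
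\]
and put $e_9=e_1$. Consecutive values of $w$ are perpendicular, so each digit $\gamma_j=e_j*e_{j+1}$ has type $(2,2)$. The matrix $A_{e_j}$ has trace $0$, so $(\iota e_j)^3$ is the identity. Equivalently, $e_j\iota e_j=\iota e_j^{-1}\iota$. Therefore
\[
\iota\gamma_1\cdots\iota\gamma_8=e_1^{-1}(e_1\iota e_1)\cdots(e_8\iota e_8)e_1=e_1^{-1}\iota\,(e_1^{-1}\cdots e_8^{-1})\,\iota e_1.
\]
The first four steps and the last four steps trace unit squares with opposite orientations, so that $e_1^{-1}\cdots e_4^{-1}=(0,4)$ and $e_5^{-1}\cdots e_8^{-1}=(0,-4)$. Hence $\iota\gamma_1\cdots\iota\gamma_8$ is the identity.
\end{proof}

The only digits outside $\Neph(\Z)$ of norm less than $\sqrt3$ are $(0,\pm2)$. Without them the convergence is faster.

\begin{cor}
If $\gamma_i\in\Heis(\Z)$ and $\Norm{\gamma_i}\ge\sqrt3$ for all $i$, then $d(M_n0,\Frac\{\gamma_i\})\le20/n$. The order $1/n$ is optimal.
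\end{cor}

\begin{proof}
Put $a_n=\norm{q_n}^{1/2}$ and $a_{-1}=0$. By Lemma \ref{lemma:q}, $\Norm{x_n}=a_n/a_{n-1}$, where $x_n=\gamma_n^{-1}\iota x_{n-1}$ and $\Norm{\iota x_{n-1}}=a_{n-2}/a_{n-1}<1$. If $\Norm{\gamma_n}\ge2$, the triangle inequality gives $a_n-a_{n-1}\ge a_{n-1}-a_{n-2}$. Otherwise $\gamma_n$ has $\norm s=3$, and \eqref{eq:height} gives $\Norm{x_n}^2\ge3/\sqrt2-1>1.05^2$. By induction, $a_n-a_{n-1}\ge1/20$ for all $n$, and \eqref{eq:rate} gives the bound. If every digit is $(2,0)$, then $M_n0=(-n/(n+1),0)$ and the error is $1/(n+1)$.
\end{proof}

\subsection{Rational Points}

The next proof uses the descent on denominators from \cite[\S3.2]{LV}.

\begin{thm}\label{thm:rational}
Let $\{\gamma_i\}$ be an infinite sequence in $\Heis(\Z)\setminus\Neph(\Z)$. Then $\Frac\{\gamma_i\}$ has rational coordinates if and only if the sequence is eventually constant and equal to one of $(\pm2,0)$, $(\pm2\ii,0)$, $(0,\pm2)$.
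\end{thm}

\begin{proof}
These six digits are the squares $e*e$ of the six integer points $e$ of norm $1$, and each such $e$ satisfies $\iota e=e^{-1}$. For the constant sequence $e*e$, the coordinates of the $n^{th}$ convergent are those of $e$ multiplied by $-n/(n+1)$, so the limit is $e^{-1}$. Inversion and integer translations preserve rationality, so the condition is sufficient.

Conversely, let $h_n=\Frac\{\gamma_i\}_{i>n}$. Then $h_n\in\overline B$ and $h_{n}=\iota\gamma_{n+1}h_{n+1}$. Suppose that $h_0$ is rational, and represent it by a vector $X\in\Z[\ii]^3$. The vector $Q_n^{-1}X\in\Z[\ii]^3$ represents $h_n$, so its first coordinate $c_n$ is not zero. The last row of $A_{\gamma_{n+1}}$ shows that its third coordinate is $c_{n+1}$. Hence $\norm{c_{n+1}}=\Norm{h_n}^2\norm{c_n}$. The positive integers $\norm{c_n}^2$ are thus non-increasing, and so $\Norm{h_n}=1$ for all large $n$.

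For large $n$, then, both $h_n$ and $\gamma_nh_n=\iota h_{n-1}$ have norm $1$. This forces $\Norm{\gamma_n}\le2$, and by \eqref{eq:height} the digit $\gamma_n$ has $\norm s\le2$. Since $\gamma_n\notin\Neph(\Z)$, it is one of the six digits $e*e$. Translation by $e*e$ changes one real coordinate by exactly $2$, and all coordinates on $\overline B$ lie in $[-1,1]$. Hence $h_n=e^{-1}$ and $h_{n-1}=\iota e=h_n$. So $h_n$ is eventually constant, and so is $\gamma_n=h_n^{-1}*h_n^{-1}$.
\end{proof}

\subsection{Uniqueness}

No integer point has $29<\Norm\gamma^4<32$. Let
\[
V=\{h\in\Heis:\Norm h^2\le0.268\}.
\]
Points of $V$ have norm less than $0.52$. The set $V$ is contained in neither $K_C$ nor $K_D$, but we show that its images are.

\begin{lemma}\label{lemma:V}
If $\gamma\in\Heis(\Z)$ and $\Norm\gamma^4\ge32$, then $\iota\gamma V\subset V\cap K_C\cap K_D$.
\end{lemma}

\begin{proof}
Let $h\in V$. For any $(w,s)\in\Heis$ with $s\ge0$, Lemma \ref{lemma:linear} gives the following lower bounds for $\Re(e^{-\ii\theta}v)$, and hence for $\norm v$, where $v=v((w,s)*h)$. All coefficients have been rounded down.
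\[
\begin{array}{c|c|c|l}
&e^{\ii\theta}&\lambda&\text{lower bound}\\ \hline
\text{(I)}&e^{\ii\pi/4}&\sqrt2&0.707\,s-0.268\\
\text{(II)}&e^{\ii\pi/4}&4&0.457\,b+0.707\,s-0.903\\
\text{(III)}&e^{\ii\pi/6}&5\sqrt3/2&0.635\,b+0.5\,s-0.938\\
\text{(IV)}&(12+5\ii)/13&36/13&0.5619\,b+0.3846\,s-0.5054
\end{array}
\]
The four values of $\norm{e^{\ii\theta}-\lambda}$ are $1$, $(17-4\sqrt2)^{1/2}$, $7/2$, and $\sqrt{601}/13$.

Put $k=\iota\gamma h$. We show that $k$ lies in $V$ and in the open cube, and that it is strictly closer to $0$ than to any other integer point. These properties are invariant under the reflection, so we may assume that $\gamma=(w,s)$ has $s\ge0$. Let $v=v(\gamma h)$. Since $b^2+s^2\ge32$, one of four cases occurs:
\begin{itemize}
\item $b\ge8$. Then $\Norm{\gamma h}>\sqrt8-0.52>2$, so $\norm v>4$.
\item $s\ge6$. Then $\Re(e^{-\ii\pi/4}v)\ge3.974$ by (I).
\item $b=4$ and $s\ge4$. Then $\Re(e^{-\ii\pi/4}v)\ge3.753$ by (II).
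\item $b=5$ and $s\ge3$. Then $\Re(e^{-\ii\pi/4}v)\ge3.503$ by (II), and $\norm v\ge3.737$ by (III).
\end{itemize}
In every case $\norm v\ge3.737>1/0.268$, so $k\in V$. In every case we also have $\norm v>4$ or $\Re(e^{-\ii\pi/4}v)>2+\sqrt2$. Either inequality gives $\norm{v-2}>2$, which is equivalent to $\Re(1/v)<1/4$. So $k=(z,t)$ has $\norm z<1/2$ and $\norm t\le0.268$, and it lies in the open cube.

It remains to show that $d(k,e)>\Norm k$ for every non-zero $e\in\Heis(\Z)$. If $\Norm e>1$, then $\Norm e\ge\sqrt[4]2>2\Norm k$, and the triangle inequality suffices. If $\Norm e=1$, then $\iota e=e^{-1}$, and \eqref{eq:inversion} gives
\[
d(k,e)/\Norm k=d(\gamma h,e^{-1})=\Norm{\eta h},\qquad\text{where }\eta=e*\gamma.
\]
Suppose that $\Norm{\eta h}\le1$, and let $(b',s')$ be the type of $\eta$. The triangle inequality gives $b'\le2$. Applying the table to $\eta$ or to its reflection, we get $s'\le1$ from (I) and $(b',s')\ne(2,1)$ from (IV). Now consider $\gamma=e^{-1}*\eta$. If $e=(0,\pm1)$, then $b\le2$ and $\norm s\le2$. For the other four points $e$, we have $b\le4$ and $\norm s\le3$ if $b'\le1$, and we have $b\le5$ and $\norm s\le2$ if $(b',s')=(2,0)$. In all cases $\Norm\gamma^4\le29$, a contradiction.
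\end{proof}

\begin{thm}\label{thm:unique}
Let $\{\gamma_i\}_{i\ge0}$ be a finite or infinite sequence in $\Heis(\Z)$ with $\Norm{\gamma_i}\ge\sqrt[4]{32}$ for $i\ge1$. Then $CF(\gamma_0*\Frac\{\gamma_i\}_{i\ge1})=\{\gamma_i\}_{i\ge0}$ for both $K_C$ and $K_D$.

If $\sqrt[4]{32}$ is replaced by $\sqrt[4]{29}$, then there are two distinct finite sequences with the same value, and two distinct infinite sequences with the same value.
\end{thm}

\begin{proof}
Let $h_n=\Frac\{\gamma_i\}_{i>n}$, where the empty fraction is $0$. These limits exist by Theorem \ref{thm:integer}. Since $V$ is closed and contains $0$, Lemma \ref{lemma:V} shows that $h_n\in V$. Whenever there is a digit $\gamma_{n+1}$, the point $h_n=\iota\gamma_{n+1}h_{n+1}$ is non-zero, and it lies in $K_C\cap K_D$ by the same lemma. Thus $[\gamma_0h_0]=\gamma_0$ and $[\iota h_{n-1}]=[\gamma_nh_n]=\gamma_n$. This proves the first assertion.

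For the second, let $w=\pm(2+\ii)$. The digits $(w,2)$ and $(w,-2)$ have norm $\sqrt[4]{29}$, and the first column of $A_{(w,2)}A_{(w,-2)}$ is $(20,\mp10,5-2\ii)$. The corresponding continued fraction is $(\mp1/2,-1/10)$. Hence the maps
\[
W=(1,0)\,\iota\,(2+\ii,2)\,\iota\,(2+\ii,-2),\qquad W'=\iota\,(-2-\ii,2)\,\iota\,(-2-\ii,-2)
\]
satisfy $W0=W'0=(1/2,-1/10)$. This gives two finite sequences, with $\gamma_0=(1,0)$ and $\gamma_0=0$.

The map $\sigma=\iota W^{-1}W'\iota$ fixes $\infty$, and it is induced by a form-preserving matrix in $GL(3,\Z[\ii])$. This matrix is lower triangular with units on the diagonal. Hence $\sigma=\eta R_\zeta$ with $\eta\in\Heis(\Z)$ and $\zeta^4=1$. From $W'\iota=W\iota\eta R_\zeta$ we obtain, for any digits $\xi_j$,
\[
W'\iota\xi_1\iota\xi_2\cdots\iota\xi_n0=W\,\iota(\eta*R_\zeta(\xi_1))\,\iota R_\zeta(\xi_2)\cdots\iota R_\zeta(\xi_n)\,0.
\]
Taking the $\xi_j\in\Heis(\Z)$ of sufficiently large norm and letting $n\to\infty$ gives two infinite sequences.
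\end{proof}

\subsection{Denominator Growth}

By Theorem \ref{thm:pringsheim}, the denominators increase as long as the digits avoid $\Neph$. The algorithm $CF$ does produce digits in $\Neph$, and a single one can make the denominator drop.

\begin{thm}\label{thm:denominator}
For both $K_C$ and $K_D$, there is a non-empty open set of points whose expansions satisfy $\norm{q_2}<\norm{q_1}$.
\end{thm}

\begin{proof}
Let $\gamma_1=(3,-5)$ and $\gamma_2=(1,1)$, and put
\[
h_2=\left(\frac13,\frac13\right),\qquad h_1=\iota\gamma_2h_2=\left(\frac{-12+9\ii}{25},-\frac{27}{100}\right),\qquad h_0=\iota\gamma_1h_1.
\]
We check that these three points are interior to both domains. For $h_0$ this holds because $\Norm{\gamma_1h_1}>2$, so that $\Norm{h_0}<1/2$. The other two points are visibly interior to $K_C$. For $K_D$ we use
\[
d((w,s),(z,t))^4=\norm{z-w}^4+(t-s-2\Im(\overline wz))^2.
\]
Since $\norm t<1/2$ for both points, only integer points with $w\ne0$ need to be considered. For $h_2$ we have $\norm{z-w}^4\ge16/81>10/81=\Norm{h_2}^4$. For $h_1$ we have $\Norm{h_1}^2=9/20$, while $\norm{z-w}^2\ge16/25$ unless $w=-1$. If $w=-1$, then $t-2\Im(\overline wz)=9/20$, so the fourth power of the distance is at least $(2/5)^2+(9/20)^2>\Norm{h_1}^4$.

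It follows that the expansion of every point near $h_0$ begins with $0,\gamma_1,\gamma_2$. For these digits,
\[
q_1=9-5\ii,\qquad q_2=(9-5\ii)(1+\ii)-6+1=9+4\ii,
\]
so $\norm{q_2}^2=97<106=\norm{q_1}^2$.
\end{proof}

\section{Further Directions}\label{sec:further}

\subsection{Other Rank-One Boundaries}

Let $\mathbb F$ be the complex numbers, the quaternions, or the octonions, and let $m\ge1$, with $m=1$ in the last case. The corresponding Iwasawa group is $\mathbb X=\mathbb F^m\times\Im\mathbb F$, with
\begin{gather*}
(w,s)*(z,t)=(w+z,\ s+t+2\Im(\overline w\cdot z)),\qquad v(z,t)=\norm z^2+t,\\
\Norm{(z,t)}=\norm v^{1/2},\qquad\iota(z,t)=(-zv^{-1},\ -t/\norm v^2).
\end{gather*}
The gauge again defines a metric satisfying \eqref{eq:inversion}, see \cite{CDKR,CTU}. Define $\Neph\subset\mathbb X$ by the same inequality as before, with $\norm s^2$ in place of $s^2$. Call a set rotation-invariant if membership of $(w,s)$ depends only on $\norm w$ and $s$.

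\begin{thm}\label{thm:iwasawa}
Theorem \ref{thm:intro:real} holds in $\mathbb X$, with $\norm{q_n}$ read as $\ell_n=\prod_{j=1}^n\Norm{M_j^{-1}\infty}^2$ and $(0,2)$ read as any fixed digit $(0,s)$ with $\norm s=2$.
\end{thm}

\begin{proof}
Given $(w,s)\in\mathbb X$, write $w=\norm we$ and $s=\norm su$, where $e$ is a unit vector and $u$ is an imaginary unit. Then $e(\R+\R u)\times\R u$ is a subgroup containing $(w,s)$. With its gauge and inversion it is a copy of $\Heis$. (For the octonions, this uses the fact that any two elements generate an associative subalgebra.)

Three of our constructions start from a single point, and so can be carried out inside such a copy. They are the proof that $\gamma\in\Neph$ implies $\gamma B\cap B\ne\emptyset$, the divergent fraction of Theorem \ref{thm:rotation}, and the decomposition $y=\iota\eta y'$ in Theorem \ref{thm:maximal}.

Next, the proof of Lemma \ref{lemma:linear} is valid for all $h\in\mathbb X$, with $u$ in place of $\ii$ and $\norm s$ in place of $s$, because $\norm{\overline w\cdot z}\le\norm w\norm z$. As in Lemma \ref{lemma:nephroid}, it shows that $\gamma B\cap B\neq\emptyset$ implies $\gamma\in\Neph$. The proof of Lemma \ref{lemma:radial} is unchanged. Apart from the identification $\ell_n=\norm{q_n}$, the remaining steps of Theorems \ref{thm:pringsheim} and \ref{thm:maximal} use only the group structure, the metric, and \eqref{eq:inversion}.
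\end{proof}

\subsection{Non-Symmetric Digit Sets}

Symmetry cannot be dropped from Theorem \ref{thm:integer}. For example, $\gamma=(1+\ii,1)$ lies in $\Neph(\Z)$, and the trace $\tau=1+\ii$ of $A_\gamma$ satisfies $\norm\tau^4-8\Re(\tau^3)+18\norm\tau^2-27>0$. By \cite[Theorem 6.2.4]{Goldman}, this inequality means that $\iota\gamma$ is loxodromic. This map fixes neither $0$ nor $\infty$, so $(\iota\gamma)^n0$ converges in $\Heis$ to its attracting fixed point. Thus $\{\gamma\}$ is a convergence set.

We have not classified the non-symmetric convergence sets in $\Heis(\Z)$. In particular, the proof of Theorem \ref{thm:maximal} uses non-integer digits, and it leaves the following open.

\begin{question}
Is there a digit $\gamma\in\Neph(\Z)$ for which $(\Heis(\Z)\setminus\Neph(\Z))\cup\{\gamma\}$ is a convergence set?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beardon} A.~F. Beardon, \emph{The geometry of Pringsheim's continued fractions}, Geom. Dedicata \textbf{84} (2001), 125--134.

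\bibitem{BH} A.~Burch and K.~Hambrook, \emph{On metric properties of Heisenberg continued fractions in $\R^3$}, arXiv:2612.06576.

\bibitem{CTU} V.~Chousionis, J.~T. Tyson, and M.~Urba\'nski, \emph{Conformal graph directed Markov systems on Carnot groups}, Mem. Amer. Math. Soc. \textbf{266} (2020), arXiv:1605.01127.

\bibitem{CDKR} M.~Cowling, A.~H. Dooley, A.~Kor\'anyi, and F.~Ricci, \emph{$H$-type groups and Iwasawa decompositions}, Adv. Math. \textbf{87} (1991), 1--41.

\bibitem{Goldman} W.~M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem{KP} S.~B. Kalane and J.~R. Parker, \emph{Free groups generated by two parabolic maps}, arXiv:2202.02244.

\bibitem{KPl} S.~B. Kalane and I.~D. Platis, \emph{Free and discrete subgroups generated by two quaternionic Heisenberg translations}, arXiv:2509.25349.

\bibitem{LW} L.~Lorentzen and H.~Waadeland, \emph{Continued fractions, Vol.~1: Convergence theory}, 2nd ed., Atlantis Press, 2008.

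\bibitem{LV} A.~Lukyanenko and J.~Vandehey, \emph{Continued fractions on the Heisenberg group}, Acta Arith. \textbf{167} (2015), 19--42, arXiv:1302.6121.

\bibitem{LVergodic} A.~Lukyanenko and J.~Vandehey, \emph{Ergodicity of Iwasawa continued fractions via markable hyperbolic geodesics}, arXiv:1805.09312.

\bibitem{LVimproper} A.~Lukyanenko and J.~Vandehey, \emph{Convergence of improper Iwasawa continued fractions}, arXiv:2205.12801.

\bibitem{PW} J.~R. Parker and P.~Will, \emph{A complex hyperbolic Riley slice}, arXiv:1510.01505.

\bibitem{SS} I.~Short and M.~Stanier, \emph{Necessary and sufficient conditions for convergence of integer continued fractions}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem{SSSZ} I.~Short, M.~Stanier, M.~van Son, and A.~Zabolotskii, \emph{Optimal local convergence criteria for integer and Gaussian integer continued fractions}, arXiv:2608.13199.

\bibitem{Tietze} H.~Tietze, \emph{\"Uber Kriterien f\"ur Konvergenz und Irrationalit\"at unendlicher Kettenbr\"uche}, Math. Ann. \textbf{70} (1911), 236--265.

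\end{thebibliography}

\end{document}
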